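\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small,sc]{caption}
\usepackage{booktabs}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{repmain}{Theorem 1}
\newtheorem*{repoptimal}{Theorem 2}
\newtheorem*{repcascade}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\Seed}{Seed}
\setlist[1]{itemsep=-2pt}

\begin{document}

\title{Extracting randomness with short seeds in linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seeded extractor turns $n$ bits of min-entropy $k$ into almost uniform bits with the help of a short random seed.
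We ask whether this can be done by Boolean circuits with $O(n)$ gates.
Linear size has been available with seeds of linear length, and logarithmic seeds have been available in time $n \poly\log n$.
We obtain both at once: for every $k \geq C\log n$ and every constant error there is a strong extractor of size $O(n)$ with seed length $O(\log n)$ and output length $0.99k$.
When $k = \Omega(n)$ or $k \leq n^{0.99}$ the seed length is $O(\log(n/\eps))$ for errors $\eps$ as small as $2^{-n^{\Omega(1)}}$.
The construction uses a cascade of inexpensive halving steps to pay for one polynomial evaluation, and it draws the long seed of the cascade from the source itself.
\end{abstract}

\section{Introduction}
Physical measurements and partially leaked keys are unpredictable, but they are far from uniformly distributed.
A seeded extractor~\cite{nz96} repairs this.
It receives an $n$-bit string from any distribution of min-entropy $k$, together with an independent uniform seed, and it returns a string that is $\eps$-close to uniform.
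An extractor is judged by the length of its seed, the length of its output, and the cost of evaluating it.
The seed needs about $\log(n-k) + 2\log(1/\eps)$ bits~\cite{rt00}, and at most $k$ bits can be extracted.
Both bounds have been matched up to constant factors in polynomial time, first for constant error~\cite{lrvw03} and then in general~\cite{guv09}.

Our subject is the third quantity.
We construct extractors with logarithmic seeds that recover almost all of the entropy and are computed by circuits of \emph{linear size}, so that a constant number of gates is spent on each bit of the source.

The fastest earlier constructions attain one of these goals at the expense of the other.
The hash functions of Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{ikos08} are extractors of linear size, but their seed is at least as long as the source.
The extractors of Doron and Ribeiro~\cite{dr24} have seeds of optimal length, but they take time $n\poly\log n$.

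\paragraph{Significance.}
An extractor is applied because uniform bits are scarce, and it is often applied to very long strings.
Privacy amplification~\cite{bbr88} shows both concerns.
Two parties compress a long shared string into a secret key, and the seed has to be generated and then sent over an authenticated channel.
With our extractor each party does work proportional to the length of the string, and the message has logarithmic length.
The details are in Section~\ref{sec:application}.

Linear size is also the standard of efficiency in cryptography with constant computational overhead.
Good error-correcting codes~\cite{spielman96} and hash functions of bounded independence~\cite{ikos08,bir26} are known to meet it.
Our results add extractors with short seeds to this list.

\paragraph{Methods.}
We start from an idea of Christiani and Pagh~\cite{cp14}.
They generate $k$-independent values in constant time by evaluating a polynomial on a small scale and passing the result through a cascade of stacked constant degree expanders.
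The costs of the levels form a geometric series, and the polylogarithmic overhead of the polynomial arithmetic vanishes against the length of the output.
We run such a cascade in the opposite direction.
The source is compressed at constant cost per bit until it has shrunk by a polylogarithmic factor, and only then do we evaluate a polynomial.

Reversing the cascade raises two difficulties.
The first is that an expander alone loses the entropy of any source that lies in the kernel of its parity checks.
We combine the parity checks with a random sample of the input, which gives a halving step that is lossless for every source of low entropy rate.
This step needs a seed of length $n^{\beta}$ for a small constant $\beta$.
The second difficulty is to supply that seed.
We extract it from the source, which is safe only for those parts of the source that leave some entropy unexplained.
A cascade of stacked halving steps is a binary tree, and we show that some node of the tree covers such a part and still holds a constant fraction of the entropy.
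We do not know which node it is, so we merge the values of all the nodes.

\paragraph{Relation to the literature.}
Several of our ingredients are classical.
Using one part of a source as the seed for another goes back to Nisan and Zuckerman~\cite{nz96}, and growing the seed geometrically to Srinivasan and Zuckerman~\cite{sz99}.
Producing a list of candidates and merging them is due to Nisan and Ta-Shma~\cite{nt99}.
Our merger is the Hadamard code merger of Lu, Reingold, Vadhan and Wigderson~\cite{lrvw03}, applied segment by segment.
For low entropy we use the condenser of Ta-Shma, Umans and Zuckerman~\cite{tuz07}, which builds on Trevisan's extractor~\cite{trevisan01}, and we only have to check that it can be given linear size.
The halving step is close in spirit to the repeated condensing of Reingold, Shaltiel and Wigderson~\cite{rsw06}, and its analysis counts mistakes in the manner of Littlestone~\cite{littlestone88}.
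What we add is a lossless halving step of linear size, and a way to run the whole cascade from a logarithmic seed.

Linear time has been achieved before when the output is much shorter than the source.
Doron and Ribeiro~\cite{dr24} evaluate Trevisan's extractor in linear time on a RAM, with a polylogarithmic seed and at most $n/(\log(1/\eps)\poly\log n)$ output bits.
Vadhan's locally computable extractors~\cite{vadhan04} read few bits of the source, which saves time when few bits are extracted.
We know of no earlier circuits of linear size that extract $\Omega(k)$ bits with a logarithmic seed, even for $k = n/2$ and constant error.

\subsection{Our contribution}
Extractors and circuit size are defined in Section~\ref{sec:preliminaries}.
Our main theorem covers all entropies.

\begin{theorem}\label{thm:main}
For all constants $\eta,\gamma \in (0,1)$ there are constants $C,\sigma > 0$ with the following property.
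For all sufficiently large $n$, all $\eps$ with $2^{-n^{\sigma}} \leq \eps \leq 1/2$, and all $k$ with $C\log(n/\eps) \leq k \leq n$, there is a strong $(k,\eps)$-extractor on $n$ bits with size $O(n)$, output length at least $(1-\eta)k$, and seed length
\[
O\big(\log n + \log(1/\eps)\cdot\min\{n/k,\ \log^{\gamma} n\}\big).
\]
\end{theorem}

In particular the seed length is $O(\log n)$ for every $k$ as long as $\eps \geq 2^{-\log^{1-\gamma} n}$.
For high and for low entropy the dependence on smaller errors is optimal as well.

\begin{theorem}\label{thm:optimal}
In the setting of Theorem~\ref{thm:main}, if $k \geq \gamma n$ or $k \leq n^{1-\gamma}$, then the seed length can be made $O(\log(n/\eps))$.
\end{theorem}

Both results rest on a lossless condenser with a longer seed, stated here in the terminology of Definition~\ref{def:invertible}.

\begin{theorem}\label{thm:cascade}
For every integer $t \geq 1$ there is a constant $\delta \in (0,1)$ such that for all sufficiently large $k$ and all $n \geq k$ there is a $(k,2^{-\Omega(k^{1/t})})$-invertible map on $n$ bits with size $O(n)$, output length $\lfloor k/\delta \rfloor$, and seed length $O(n^{1/t})$.
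\end{theorem}

Table~\ref{tab:results} compares the extractors with earlier ones.
Two ranges of parameters are not settled by our results.
If $k$ is both $n^{1-o(1)}$ and $o(n)$, and the error is as small as $1/n$, our seed may be longer than optimal by a factor of up to $\log^{\gamma} n$.
We also do not treat errors below $2^{-n^{\sigma}}$.

\begin{table}[htpb]
\centering
\small
\begin{tabular}{lllll}
\toprule
{\bf Construction} & {\bf Cost} & {\bf Seed length} & {\bf Output} & {\bf Comment} \\ \midrule
Hashing \cite{ikos08} & $O(n)$ & $O(n)$ & $k - 2\log(1/\eps)$ & \\
Guruswami et al.\ \cite{guv09} & $\poly n$ & $O(\log(n/\eps))$ & $(1-\eta)k$ & \\
Doron--Ribeiro \cite{dr24} & $n\poly\log n$ & $O(\log(n/\eps))$ & $(1-\eta)k$ & \\
Theorem \ref{thm:main} & $O(n)$ & $O(\log n)$ & $(1-\eta)k$ & $\eps \geq 2^{-\log^{1-\gamma} n}$. \\
Theorem \ref{thm:optimal} & $O(n)$ & $O(\log(n/\eps))$ & $(1-\eta)k$ & $k \geq \gamma n$ or $k \leq n^{1-\gamma}$. \\
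\bottomrule
\end{tabular}
\caption{Extractors for $n$-bit sources of min-entropy $k$, with error $\eps$ and arbitrary positive constants $\eta$ and $\gamma$.
Cost is circuit size, except in the third row where it is running time.
The last row assumes $\eps \geq 2^{-n^{\sigma}}$.}
\label{tab:results}
\end{table}

\paragraph{Overview of paper.}
Section~\ref{sec:preliminaries} collects definitions and the published results that we use.
Section~\ref{sec:low} handles sources of low entropy.
Section~\ref{sec:cascade} builds the cascade and uses it for extraction with a long seed.
Section~\ref{sec:short} removes the long seed and proves Theorems~\ref{thm:main} and~\ref{thm:optimal}.
Section~\ref{sec:application} gives the application to privacy amplification.

\section{Preliminaries}\label{sec:preliminaries}
Logarithms are to base 2, closeness means statistical distance, and $U$ denotes a uniform string that is independent of everything else.
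A \emph{$k$-source} is a random variable that takes no value with probability more than $2^{-k}$.
For integer $k$ it is a mixture of \emph{flat} sources, each uniform on a set of size $2^k$.
The entropy parameters of our constructions are integers.
Seeds are uniform, and they are independent of the source and of each other unless we say otherwise.

\begin{definition}
A map $\Ext \colon \bits^n \times \bits^d \to \bits^m$ is a \emph{$(k,\eps)$-extractor} if $\Ext(X,Y)$ is $\eps$-close to $U$ for every $k$-source $X$ and a seed $Y$.
It is \emph{strong} if $(Y,\Ext(X,Y))$ is $\eps$-close to $(Y,U)$.
\end{definition}

\begin{definition}
A random variable $Z$ has \emph{entropy $h$ given $Y$ up to $\eps$} if $(Y,Z)$ is $\eps$-close to a pair $(Y,Z')$ in which $Z'$ is an $h$-source conditioned on each value of $Y$.
\end{definition}

We describe lossless condensers through their decoders, following Bauwens and Zimand~\cite{bz23}.
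The decoders appear only in the analysis, so their complexity plays no role.

\begin{definition}\label{def:invertible}
A map $f \colon \bits^n \times \bits^d \to \bits^m$ is \emph{$(k,\eps)$-invertible} if for every $S \subseteq \bits^n$ with $|S| \leq 2^k$ there is a decoder that, for every $x \in S$, recovers $x$ from $(Y,f(x,Y))$ with probability at least $1-\eps$ over the seed $Y$.
\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The composition of a $(k,\eps_1)$-invertible map and a $(k,\eps_2)$-invertible map, with independent seeds, is $(k,\eps_1+\eps_2)$-invertible.
\item If $f$ is $(k,\eps)$-invertible with at least $k$ output bits and $X$ is a $k$-source, then $f(X,Y)$ has entropy $k$ given $Y$ up to $\eps$.
\item If $X$ is a $k$-source and $Z$ is a function of $X$ with at most $2^h$ values, then with probability at least $1-\eps$ over $Z$ the conditional distribution of $X$ is a $(k-h-\log(1/\eps))$-source.
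\end{enumerate}
\end{lemma}
\begin{proof}
For (a), fix the first seed.
The image of $S$ has size at most $2^k$, and we use the decoder of the second map for that image.
For (b) we may assume that $X$ is flat.
For each seed the correctly decoded inputs have distinct images, and we reassign the other inputs to distinct unused values.
For (c), the values of $Z$ with probability below $\eps 2^{-h}$ have total probability at most $\eps$.
\end{proof}

\paragraph{Model of computation.}
The \emph{size} of a seeded map is the number of gates in a Boolean circuit of fan-in two that receives both the string and the seed as input.
Copies of a circuit may share a seed.
Our circuits can be constructed in time $\poly n$ once a prime with $O(\log(n/\eps))$ bits is given for Lemma~\ref{lem:kt}.
Such a prime can be found deterministically in time $\poly(n/\eps)$, or in randomized polynomial time.

\subsection{Extractors and condensers from the literature}
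\paragraph{Hashing.}
The first result gives linear size with a long seed.
Its last sentence is the leftover hash lemma~\cite{ill89}.

\begin{lemma}[Ishai et al.~\cite{ikos08}]\label{lem:ikos}
There is a constant $c_0$ such that for all $m \leq n$ there is a pairwise independent family of functions from $n$ bits to $m$ bits with size $O(n)$ and seed length at most $c_0 n$.
This family is a strong $(k,2^{(m-k)/2})$-extractor for every $k$.
\end{lemma}

\paragraph{Optimal seeds in polynomial size.}
We apply the next extractor only to strings whose length is a small power of $n$.

\begin{lemma}[Guruswami, Umans and Vadhan~\cite{guv09}]\label{lem:guv}
There are constants $C,c_1 \geq 1$ such that for $C\log(n/\eps) \leq k \leq n$ there is a strong $(k,\eps)$-extractor on $n$ bits with seed length $O(\log(n/\eps))$, output length $\lfloor k/2 \rfloor$, and size $O(n^{c_1})$.
\end{lemma}

\paragraph{Polynomial evaluation.}
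Kalev and Ta-Shma~\cite{kt22} prove the following.
Let $q$ be prime and $15 \leq s+1 \leq n' \leq q$.
Map a polynomial $f$ over $\F_q$ of degree less than $n'$ and a point $y \in \F_q$ to $(y,f(y),f'(y),\dots,f^{(s)}(y))$.
Then, as $y$ ranges over $\F_q$, every set of $K$ polynomials has at least
\begin{equation}\label{eq:kt}
K\Big(q - \tfrac{1}{2}n'(s+2)(qK)^{1/(s+2)}\Big)
\end{equation}
distinct images.
Doron and Ribeiro~\cite{dr24} also use this map as a fast condenser.
We need it in the following form.

\begin{lemma}\label{lem:kt}
There are constants $C,c_2$ such that for $C\log(n/\eps) \leq h \leq n$ there is a map on $n$ bits with seed length $O(\log(n/\eps))$, output length at most $3h$, and size $O(n\log^{c_2} n)$, whose output on any $h$-source has entropy $h$ given the seed up to $\eps$.
\end{lemma}
\begin{proof}
Take a prime $q$ within a factor of two above $(2n^2/\eps)^2$ and put $\lambda = \lfloor \log q \rfloor$.
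Let $s = \lceil 2h/\lambda \rceil$ and $n' = \max\{\lceil n/\lambda \rceil, s+1\}$, and read the input as the coefficients of $f$.
For $K = 2^h$ we have $(qK)^{1/(s+2)} \leq \sqrt{q}$ and $n'(s+2)/2 \leq n^2$, so \eqref{eq:kt} is at least $(1-\eps/2)qK$.
The seed selects $y$ from $2^{\lambda} \geq q/2$ field elements.
On average over these $y$, a set of size $K$ has an image of size at least $(1-\eps)K$, which proves the claim about entropy as in Lemma~\ref{lem:basic}(b).
The $s+1$ values take at most $3h$ bits when $C$ is large.
All derivatives at $y$ are obtained from $O(n')$ field operations and one product of polynomials of degree $O(n')$~\cite{asu75}.
Fast arithmetic~\cite{gg13} does this with $n\poly\log n$ gates.
\end{proof}

\subsection{Expanders, codes and selection}\label{sec:tools}
We use five further standard tools.
\begin{itemize}
\item[--] \emph{Parity checks.}
For every $\rho > 0$ there is $\delta' > 0$ such that for large $m$ there is a linear map on $m$ bits, with size $O(m)$ and at most $\rho m$ outputs, that is nonzero on all nonzero vectors of weight at most $\delta' m$.
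It takes the parity at each right vertex of a constant degree unique neighbor expander~\cite{crvw02}.
\item[--] \emph{Codes.}
There is a constant $\kappa > 0$ and, for every $n$, a binary code with $n$ message bits, length $2^{\ell} = O(n)$, relative distance at least $\kappa$, and an encoder of size $O(n)$~\cite{spielman96}.
\item[--] \emph{Designs.}
For every constant $\beta > 0$ there are $4^{\ell}$ subsets of size $\ell$ in a universe of size $O(\ell)$ such that any two share at most $\beta\ell$ elements~\cite{nw94}.
\item[--] \emph{Walks.}
A walk on an explicit constant degree expander uses $d + O(\log(1/\eps))$ random bits to produce $O(\log(1/\eps))$ strings in $\bits^d$.
For any set of density at least $9/10$, a majority of the strings lie in the set with probability at least $1-\eps$~\cite{gillman98}.
\item[--] \emph{Selection.}
Given an $n$-bit string and $q$ addresses, a circuit of size $O(n + q\log^3 n)$ outputs the $q$ addressed bits~\cite{hr24}.
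\end{itemize}

\section{Extractors for low entropy}\label{sec:low}
We begin with sources whose entropy is a small power of their length.
Besides being a case of Theorem~\ref{thm:main}, they provide the means of drawing long seeds in Section~\ref{sec:short}.
The condenser below is that of~\cite{tuz07}.
Its output consists of bits of an encoding of the input, and this is why it has small circuits.

\begin{lemma}\label{lem:tuz}
For every constant $\beta > 0$, all $k \leq n$ and all $\eps \leq 1/2$, there is a $(k,\eps)$-invertible map on $n$ bits with seed length $O(\log(n/\eps))$, output length $q = \Theta(kn^{\beta}\log(1/\eps))$, and size $O(n + q\poly\log n)$.
\end{lemma}
\begin{proof}
Encode $x$ as a function $\bar{x} \colon \bits^{\ell} \to \bits$ using the code of Section~\ref{sec:tools}.
Let $r$ be the least power of two that is at least $20k/\kappa$, and take sets $I_1,\dots,I_r$ from a design on $d = O(\ell)$ elements.
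For $y \in \bits^d$ write $b_j(x,y) = \bar{x}(y|_{I_j})$.

We first aim for error $1/10$.
The seed is an index $i \leq r$ and the bits of $y$ outside $I_i$.
For each $j < i$ we output $b_j(x,y)$ for every setting of the bits of $y$ in $I_i \cap I_j$.
This is at most $r2^{\beta\ell}$ bits, and it determines $b_1(x,y),\dots,b_{i-1}(x,y)$ for all $2^{\ell}$ completions of $y$.

Fix a set $S$ with $|S| \leq 2^k$ and a string $x \in S$.
Given $y$ and $b_1(x,y),\dots,b_{i-1}(x,y)$, predict $b_i(x,y)$ by a majority vote among the members of $S$ that are consistent with these bits.
For fixed $y$, each wrong prediction at least halves the consistent set, which always contains $x$.
So at most $k$ indices $i$ give a wrong prediction, and for random $i$ and $y$ the prediction is wrong with probability at most $k/r$.
By Markov's inequality, with probability at least $1 - 2k/(\kappa r) \geq 9/10$ over the seed, it is wrong for less than a fraction $\kappa/2$ of the completions of $y$.
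The predictions then form a word within relative distance less than $\kappa/2$ of $\bar{x}$, and the decoder recovers $x$.

To reach error $\eps$, repeat this for $O(\log(1/\eps))$ seeds from an expander walk and decode by majority.
The circuit encodes $x$ once, computes the $q$ addresses with $q\poly\log n$ gates, and makes one selection.
\end{proof}

\begin{lemma}\label{lem:low}
There are constants $\alpha \in (0,1)$ and $C$ such that for $C\log(n/\eps) \leq k \leq n^{\alpha}$ there is a strong $(k,\eps)$-extractor on $n$ bits with size $O(n)$, seed length $O(\log(n/\eps))$, and output length $\lfloor k/2 \rfloor$.
\end{lemma}
\begin{proof}
Let $\alpha = 1/(4c_1)$.
Lemma~\ref{lem:tuz} with $\beta = \alpha$ maps the source to $O(n^{3\alpha})$ bits with $O(n)$ gates.
By Lemma~\ref{lem:basic}(b) the result has entropy $k$ given the seed up to $\eps/2$.
The extractor of Lemma~\ref{lem:guv}, with error $\eps/2$, has size $O(n^{3/4})$ on strings of this length.
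\end{proof}

\section{A cascade of condensers}\label{sec:cascade}
We now turn to arbitrary entropy and allow a seed whose length is a small power of $n$.
The basic step shortens a string by a constant factor.
It cuts the string into blocks and reveals a random sample of them.
We will see that the sample leaves few possibilities for most of the other blocks, so that these can be condensed separately with one common seed.
The remaining blocks are treated as errors and corrected by parity checks.

\begin{lemma}\label{lem:halving}
For every integer $t \geq 1$ and every $\rho \in (0,1)$ there is $\delta \in (0,1)$ such that for all sufficiently large $m$ there is a $(\delta m, 2^{-\Omega(m^{1/t})})$-invertible map on $m$ bits with size $O(m)$, output length at most $\rho m$, and seed length $O(m^{1/t})$.
\end{lemma}
\begin{proof}
We use induction on $t$.
Let $G \geq 4/\rho$ be a power of two, and let $N$ be the least multiple of $G$ that is at least $m^{1/t}$.
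Pad the input and cut it into $N$ blocks of $b = \lceil m/N \rceil$ bits, so that $Nb \leq 1.1m$.
Arrange the blocks in $N/G$ groups of $G$.
The output has three parts.
\begin{enumerate}
\item One block from each group, picked uniformly and independently.
\item For $t > 1$, the image of every block under the map for the parameters $t-1$ and $\rho/4$, with the same seed for all blocks.
Let $\tau$ be the constant for which this map is $(\tau b, 2^{-\Omega(m^{1/t})})$-invertible.
For $t = 1$ we have $b = 1$; this part is then empty and we put $\tau = 1$.
\item At most $\rho m/4$ parity checks of the input that detect all nonzero vectors of weight at most $2\delta_1 m$, where $\delta_1 \in (0,1)$ is a constant.
\end{enumerate}
The output length is at most $\rho m$ and the size is $O(m)$.
The first part uses $O(N)$ seed bits and the second uses $O(b^{1/(t-1)}) = O(m^{1/t})$.

Put $\delta = \tau\delta_1/(4G^2)$.
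Fix $S$ with $|S| \leq 2^{\delta m}$ and fix $x \in S$.
Let $S_g$ be the set of members of $S$ that agree with $x$ on the blocks picked in groups $1,\dots,g-1$.
For each block in group $g$, form the \emph{list} of the values that this block takes in more than a fraction $2^{-\tau b}$ of $S_g$.
A list has fewer than $2^{\tau b}$ entries, and the decoder can compute it from the first part of the output.
Call a block \emph{surprising} if its value in $x$ is not on its list, and call a group \emph{risky} if it contains a surprising block.

When the pick in group $g$ is surprising we have $|S_{g+1}| \leq 2^{-\tau b}|S_g|$.
All these sets contain $x$, so there are at most $\delta m/(\tau b) \leq \delta N/\tau$ surprising picks.
Let $r = \lfloor \delta_1 m/(Gb) \rfloor$.
Then $r \geq \delta_1 N/(2G)$, and therefore $\delta N/\tau \leq r/(2G)$.
Whether a group is risky is determined by the earlier picks, and in a risky group the pick is surprising with conditional probability at least $1/G$.
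If there are $r$ or more risky groups, then the first $r$ of them produce at most $r/(2G)$ surprising picks.
By the Chernoff bound this has probability at most $e^{-r/(8G)} = 2^{-\Omega(N)}$.

The decoder estimates each block from its list.
For $t = 1$ a list has at most one entry.
For $t > 1$ it applies the decoder for that list to the second part of the output.
The lists do not depend on the seed of the second part, so all blocks that are not surprising are recovered except with probability $N2^{-\Omega(m^{1/t})}$.
If this succeeds and there are fewer than $r$ risky groups, the estimate differs from $x$ in at most $rGb \leq \delta_1 m$ bits.
Then $x$ is the only string within that distance of the estimate that has the given parity checks.
\end{proof}

Composing halving steps gives the condenser.
As in~\cite{cp14}, the total cost is dominated by the widest level.

\begin{repcascade}[Repeated]
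For every integer $t \geq 1$ there is a constant $\delta \in (0,1)$ such that for all sufficiently large $k$ and all $n \geq k$ there is a $(k,2^{-\Omega(k^{1/t})})$-invertible map on $n$ bits with size $O(n)$, output length $\lfloor k/\delta \rfloor$, and seed length $O(n^{1/t})$.
\end{repcascade}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:halving} with $\rho = 1/2$.
While the current length $m$ is at least $k/\delta$, apply that lemma with a new seed.
Finally pad to $\lfloor k/\delta \rfloor$ bits.
Every step is invertible for sets of size $2^k$, and the errors add by Lemma~\ref{lem:basic}(a).
The lengths decrease geometrically, so the sizes sum to $O(n)$, the seed lengths to $O(n^{1/t})$, and the errors to $2^{-\Omega(k^{1/t})}$.
\end{proof}

Write $\Cond_k$ for this map.
It brings any source to a constant entropy rate, but hashing the result would still need $\Omega(k)$ seed bits.
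We obtain these bits recursively.
The extractor in the next lemma is not claimed to be strong.

\begin{lemma}\label{lem:long}
For every integer $t \geq 1$ there is $\mu \in (0,1)$ such that for all sufficiently large $n$ and $n^{1/t} \leq k \leq n$ there is a $(k,2^{-\Omega(n^{1/t^2})})$-extractor on $n$ bits with size $O(n)$, seed length $O(n^{1/t})$, and output length $\lceil \mu k \rceil$.
\end{lemma}
\begin{proof}
Put $\mu = \delta/8$ and $\theta = \min\{1/2,\mu/c_0\}$, and keep $n$ fixed during the recursion.
If $k < n^{1/t}$, the extractor $E_k$ outputs $\lceil \mu k \rceil$ bits of its seed.
Otherwise let $h = \lfloor \theta\delta k/2 \rfloor$ and $k' = \lceil (1-\theta)k \rceil$, and compute
\[
X' = \Cond_k(X,Y_0), \qquad B = \Cond_h(X',Y_1), \qquad W = E_{k'}(X',Y_2).
\]
The string $B$ has at most $\theta k/2$ bits, and $W$ has at least $\mu k/2 \geq c_0\theta k/2$ bits.
We can therefore use a prefix of $W$ as the seed in Lemma~\ref{lem:ikos} to hash $B$ to $\lfloor h/2 \rfloor$ bits.
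The string $W$ followed by this hash value has length at least
\[
\mu(1-\theta)k + \theta\delta k/4 - 2 = \mu k + \theta\delta k/8 - 2 \geq \lceil \mu k \rceil,
\]
and $E_k$ outputs its first $\lceil \mu k \rceil$ bits.

By Lemma~\ref{lem:basic}(b) we may assume, at the cost of the error of $\Cond_k$, that $X'$ is a $k$-source.
Fix $Y_1$.
By Lemma~\ref{lem:basic}(c), except with probability $2^{-\theta k/4}$ over $B$, the string $X'$ is a $k'$-source conditioned on $B$.
Hence $(B,W)$ is close to $(B,U)$, within $2^{-\theta k/4}$ plus the error of $E_{k'}$.
Moreover $B$ is an $h$-source up to the error of $\Cond_h$.
By Lemma~\ref{lem:ikos}, $U$ followed by the hash of such a source is $2^{-h/4}$-close to uniform.

Each of the $O(\log n)$ levels thus adds an error of $2^{-\Omega(n^{1/t^2})}$.
Below the top level the inputs have length $O(k)$ for the current $k$, and $k$ decreases geometrically.
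The total size is $O(n)$ and the total seed length is $O(n^{1/t})$.
\end{proof}

\section{Extractors with short seeds}\label{sec:short}
This section replaces the long seeds of Section~\ref{sec:cascade} by bits extracted from the source.
Let $\alpha$ be as in Lemma~\ref{lem:low}, let $t = \lceil 2/\alpha \rceil$, and fix a positive constant $\sigma_0 < \alpha/t^2$.
Up to and including Lemma~\ref{lem:fraction} we assume that $n$ is large and that
\begin{equation}\label{eq:range}
n^{\alpha} \leq k \leq n, \qquad 2^{-n^{\sigma_0}} \leq \eps \leq 1/2 .
\end{equation}
We apply Lemmas~\ref{lem:halving} and~\ref{lem:long} only to strings of length $\Theta(k)$.
Their seeds then have $O(n^{\alpha/2})$ bits and their errors are at most $\eps/n^2$.

Let $\Seed$ be the extractor of Lemma~\ref{lem:low} for entropy $\lfloor n^{\alpha}/4 \rfloor$ and error $\eps$.
It has size $O(n)$, it uses $O(\log(n/\eps))$ seed bits, and it outputs $\Omega(n^{\alpha})$ bits.
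This is enough for $O(\log n)$ long seeds.
They can be used on any function of the source that does not exhaust its entropy.

\begin{lemma}\label{lem:self}
Let $X$ be a $0.99k$-source on $n$ bits, and let $Y$ and $Y'$ be seeds.
Let $Z$ be a function of $(X,Y)$ that takes at most $2^{2k/3}$ values for each value of $Y$.
\begin{enumerate}[label=(\alph*)]
\item The tuple $(Y,Y',Z,\Seed(X,Y'))$ is $2\eps$-close to $(Y,Y',Z,U)$.
\item Suppose also that $Z$ has length $\Theta(k)$ and has entropy $h = \Omega(k)$ given $Y$ up to $O(\eps)$.
Let $E$ be the extractor of Lemma~\ref{lem:long} for entropy $h$.
Then $(Y,Y',E(Z,\Seed(X,Y')))$ is $O(\eps)$-close to $(Y,Y',U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Y$.
By Lemma~\ref{lem:basic}(c), except with probability $\eps$ over $Z$, the source retains min-entropy at least $0.99k - 2k/3 - \log(1/\eps) \geq n^{\alpha}/4$.
Part (a) follows because $\Seed$ is strong.
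For (b), replace the output of $\Seed$ by $U$ using (a), and then replace $Z$ by an $h$-source.
\end{proof}

Our next goal is a list of strings, called \emph{rows}, of which one is uniform.
Rows computed from $X$ and seeds $Y$ are \emph{good for $X$} if there is a fixed index $v$ such that $(Y,\text{row } v)$ is $O(\eps)$-close to $(Y,U)$.
Nothing is required of the other rows.

Cut the input into $N$ pieces of $\lfloor k/3 \rfloor$ bits, padding it so that $N = O(n/k)$ is a power of two.
Make the pieces the leaves of a complete binary tree, and let $x_v$ be the part of $x$ below node $v$.
Let $H$ be the map of Lemma~\ref{lem:halving} with $\rho = 1/2$ on $2M$ bits, where $M = \lceil k/\delta \rceil$, with its output padded to $M$ bits.
We compute $\Seed(x,Y)$ once and split it into a seed $R_j$ for each level $j$ of the tree and one further seed $R_*$.
Each node $v$ gets an $M$-bit string $w_v$.
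For a leaf this is $x_v$ padded with zeros, and for a node at level $j$ with children $v_0$ and $v_1$ it is
\begin{equation}\label{eq:tree}
w_v = H\big((w_{v_0},w_{v_1}),R_j\big).
\end{equation}
Row $v$ is $E(w_v,R_*)$, where $E$ is the extractor of Lemma~\ref{lem:long} for entropy $\lfloor k/4 \rfloor$.
There are fewer than $2N$ rows, their common length is $\Theta(k)$ and at most $k/4$, and the circuit has size $O(n + NM) = O(n)$.

\begin{lemma}\label{lem:rows}
Every flat $k$-source is, apart from an event of probability at most $\eps$, a mixture of $0.99k$-sources for each of which these rows are good.
\end{lemma}
\begin{proof}
Let the source be uniform on $S$, where $|S| = 2^k$.
Call a value of $x_v$ \emph{popular} if more than $2^{2k/3}$ members of $S$ have it.
Each node has fewer than $2^{k/3}$ popular values, and the root has none.
Given $x \in S$, start at the root and repeatedly move to the first child at which the value of $x$ is not popular, as long as there is one.
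Let $S_v$ be the set of those $x$ for which this walk stops at $v$.

For $x \in S_v$ the value $x_v$ is not popular.
In addition, either $v$ is a leaf or the values of $x$ at both children are popular.
In both cases $x_v$ takes at most $2^{2k/3}$ values on $S_v$.
Discard the sets $S_v$ of size less than $\eps 2^k/(2N)$, which together have probability at most $\eps$.
Let $X$ be uniform on one of the remaining sets $S_v$.
Since $\log(2N/\eps) \leq 0.01k$, this is a $0.99k$-source.
Each value of $X_v$ has probability at most $2^{2k/3}/2^{0.99k}$, so $X_v$ is a $(k/4)$-source.

Row $v$ depends only on $X_v$ and on the output of $\Seed$.
By Lemma~\ref{lem:self}(a) we may replace that output by uniform bits that are independent of $X_v$ and $Y$, at a cost of $2\eps$.
With such seeds, the map from $x_v$ to $w_v$ is $(k,\eps)$-invertible.
Indeed, fix the seeds below the level of a node in the subtree of $v$.
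The argument of $H$ in \eqref{eq:tree} then ranges over a known set of size at most $2^k$, and the seed of this level is independent of it.
So we can decode from $v$ downwards, and each of the fewer than $N$ decodings fails with probability at most $\eps/n^2$.
By Lemma~\ref{lem:basic}(b), $w_v$ is $\eps$-close to a $\lfloor k/4 \rfloor$-source, and $E(w_v,R_*)$ is $O(\eps)$-close to uniform.
\end{proof}

It remains to reduce the number of rows.
Given $D$ rows of $m = \Theta(k)$ bits, let $T = \lceil 8\ln(1/\eps) \rceil$ and cut each row into $T$ segments of $\lfloor m/T \rfloor$ bits, ignoring the remainder.
The \emph{merger} takes a seed $s \in \bits^{T \times D}$.
Segment $p$ of its output is the exclusive-or of segment $p$ of all rows $j$ with $s_{p,j} = 1$.
We pad the output to $m$ bits.
The size is $O(Dm)$.

\begin{lemma}\label{lem:merger}
Let the $D$ rows have any joint distribution, independent of $s$, in which some row $v$ is uniform.
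Then the output of the merger has entropy $\lfloor m/32 \rfloor$ given $s$ up to $2\eps$.
\end{lemma}
\begin{proof}
Fix all columns of $s$ except column $v$, and let $Z_u$ be the output when that column equals $u \in \bits^T$.
Call a value \emph{heavy} for $u$ if $Z_u$ takes it with probability more than $2^{-m/32}$.
Each $u$ has fewer than $2^{m/32}$ heavy values.

Suppose that $u$ and $u'$ differ in at least $T/4$ positions.
Then $Z_u \oplus Z_{u'}$ contains the corresponding segments of row $v$, so $(Z_u,Z_{u'})$ is an $(m/8)$-source.
The probability that $Z_u$ and $Z_{u'}$ are both heavy is at most $2^{m/16}2^{-m/8} = 2^{-m/16}$.
By \eqref{eq:range}, the probability that this happens for any such pair is at most $4^T 2^{-m/16} \leq \eps$.
If it happens for no pair, then all $u$ with heavy $Z_u$ lie in a Hamming ball of radius $T/4$.
Such a ball contains at most a fraction $e^{-T/8} \leq \eps$ of $\bits^T$.
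So the output is heavy with probability at most $2\eps$, and redistributing this probability proves the lemma.
\end{proof}

Every round of merging loses a constant fraction of the entropy, so we can afford only a constant number of rounds.
That is enough to gain the polylogarithmic factor that pays for Lemma~\ref{lem:kt}.

\begin{lemma}\label{lem:fraction}
For every constant $\gamma > 0$ and all parameters satisfying \eqref{eq:range} there is a strong $(k,O(\eps))$-extractor with size $O(n)$, output length $\Omega(k)$, and seed length $O(\log n + \log(1/\eps)\min\{n/k,\log^{\gamma} n\})$.
\end{lemma}
\begin{proof}
Compute the rows of Lemma~\ref{lem:rows}.
Statistical distance is convex, so it suffices to analyze a $0.99k$-source $X$ for which the rows are good.

Let $D = \min\{2N,\lceil \log^{\gamma} n \rceil\}$.
In one \emph{round} we divide the rows into groups of $D$, filling the last group with zero rows, and merge every group using one new seed $s$.
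We then compute $\Seed(X,Y')$ for a new seed $Y'$.
We use it to apply the extractor of Lemma~\ref{lem:long}, for entropy $\lfloor m/32 \rfloor$, to every merged string.
The results are the new rows.
A round has size $O(n)$ and uses $O(\log(n/\eps) + TD)$ seed bits, and the new rows still have length $\Theta(k)$ and at most $k/4$.

The new rows are good for $X$.
To see this, fix the earlier seeds and consider the group that contains the good row.
Its distribution can be changed into one in which that row is exactly uniform, and on average over the earlier seeds the change is $O(\eps)$.
By Lemma~\ref{lem:merger} the merged string has entropy $\lfloor m/32 \rfloor$ given all seeds so far, up to $O(\eps)$.
It has at most $k/4$ bits, so Lemma~\ref{lem:self}(b) applies.

We perform $c = \lceil c_2/\gamma \rceil$ rounds, after which at most $\lceil 2N/D^c \rceil$ rows remain.
If there is only one, we output it.
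Otherwise $D \geq \log^{\gamma} n$ and $2N > D^c$, so the rows have total length $O(Nk/D^c) = O(n/\log^{c_2} n)$.
If they have length $m$, their concatenation has entropy $m$ given the seeds up to $O(\eps)$.
Apply Lemma~\ref{lem:kt} to it with $h = \lfloor m/3 \rfloor$, which takes $O(n)$ gates.
The result, padded to $m \leq k/4$ bits, has entropy $h$ given the seeds up to $O(\eps)$.
A last application of Lemma~\ref{lem:self}(b) turns it into $\Omega(k)$ bits that are $O(\eps)$-close to uniform together with all the seeds.
\end{proof}

To extract almost all of the entropy we repeat the extractor, as Wigderson and Zuckerman~\cite{wz99} did.

\begin{repmain}[Repeated]
For all constants $\eta,\gamma \in (0,1)$ there are constants $C,\sigma > 0$ with the following property.
For all sufficiently large $n$, all $\eps$ with $2^{-n^{\sigma}} \leq \eps \leq 1/2$, and all $k$ with $C\log(n/\eps) \leq k \leq n$, there is a strong $(k,\eps)$-extractor on $n$ bits with size $O(n)$, output length at least $(1-\eta)k$, and seed length $O(\log n + \log(1/\eps)\min\{n/k,\log^{\gamma} n\})$.
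\end{repmain}
\begin{proof}
Take $\sigma = \sigma_0/2$ and $k' = \lfloor \eta k/2 \rfloor$, and let $\eps'$ be a sufficiently small constant multiple of $\eps$.
Use Lemma~\ref{lem:low} if $k' \leq n^{\alpha}$ and Lemma~\ref{lem:fraction} otherwise.
Either gives a strong $(k',\eps')$-extractor with size $O(n)$, output length $\Omega(k)$, and seed length within the stated bound.
Apply it to the source with new seeds until the total output has at least $(1-\eta)k$ bits.
This takes $O(1)$ applications.

Before each application, fix the earlier seeds.
Fewer than $(1-\eta)k$ bits have been output.
By Lemma~\ref{lem:basic}(c), except with probability $\eps'$, the source has min-entropy at least $\eta k - \log(1/\eps') \geq k'$ given these bits.
Each application therefore adds at most $2\eps'$ to the error.
\end{proof}

When the entropy is polynomially smaller than $n$, the condenser of Section~\ref{sec:low} can take the place of the merging rounds.

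\begin{repoptimal}[Repeated]
In the setting of Theorem~\ref{thm:main}, if $k \geq \gamma n$ or $k \leq n^{1-\gamma}$, then the seed length can be made $O(\log(n/\eps))$.
\end{repoptimal}
\begin{proof}
For $k \geq \gamma n$ this is the bound of Theorem~\ref{thm:main}.
Let $k \leq n^{1-\gamma}$.
By the repetition in the previous proof it suffices to extract $\Omega(k)$ bits with error $O(\eps)$, and by Lemma~\ref{lem:low} we may assume $k \geq n^{\alpha}$.
Decrease $\sigma$ so that it is at most $\gamma/4$ and at most $\alpha\sigma_0/2$.

Lemma~\ref{lem:tuz} with $\beta = \gamma/4$ reduces the length to $O(n^{1-\gamma/2})$, and Lemma~\ref{lem:kt} with $h = k$ reduces it further to $3k$.
Together they have size $O(n)$, and their output has entropy $k$ given their seeds up to $2\eps$.
Now apply Theorem~\ref{thm:main} to sources of length $3k$ and min-entropy $k$.
This is allowed because $\eps \geq 2^{-k^{\sigma_0/2}}$.
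All three seeds have length $O(\log(n/\eps))$.
\end{proof}

\section{A privacy amplification application}\label{sec:application}
Suppose that Alice and Bob share a uniform string $X$ of $n$ bits.
An eavesdropper has learned $L(X)$, where $L$ is an arbitrary function with at most $(1-\zeta)n$ output bits and $\zeta > 0$ is a constant.
Alice and Bob can use a public authenticated channel, and they want a key about which the eavesdropper knows almost nothing.

\begin{corollary}
For every constant $\eta > 0$ there is $\sigma > 0$ such that the following holds for large $n$ and $2^{-n^{\sigma}} \leq \eps \leq 1/2$.
With one message of $O(\log(n/\eps))$ bits, and $O(n)$ gates for each party, Alice and Bob can agree on a key of $(1-\eta)\zeta n$ bits that is $\eps$-close to uniform and independent of the eavesdropper's view.
\end{corollary}
\begin{proof}
Let $k = \lfloor \zeta n - \log(2/\eps) \rfloor$, and let $\Ext$ be the extractor of Theorem~\ref{thm:optimal} with error $\eps/2$ and output length at least $(1-\eta/2)k$.
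Alice sends a seed $Y$, and both parties compute $\Ext(X,Y)$.
By Lemma~\ref{lem:basic}(c), except with probability $\eps/2$, the string $X$ is a $k$-source given $L(X)$.
Since $\Ext$ is strong, $(L(X),Y,\Ext(X,Y))$ is $\eps$-close to $(L(X),Y,U)$.
\end{proof}

For $\eps = 1/\poly n$ the message has $O(\log n)$ bits, where the linear-size hash functions of~\cite{ikos08} need $\Theta(n)$.
The constants hidden in our bounds are large, and the improvement is an asymptotic one.

\end{document}
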